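# Online Two-Sided Markets: A Penalty Replaces the Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

Lunghi, Castiglioni and Marchesi (2025) proved two $\tilde O(T^{2/3})$ regret bounds for repeated trade between one seller and many buyers. The first is against the best strongly budget-balanced mechanism and holds for every distribution of valuations. The second is against the best pair of prices with nonnegative expected revenue, and holds under independence or bounded density.

We give a short, self-contained proof of both bounds, built on one unconstrained elimination routine. The routine never tests whether a pair of prices is feasible. It subtracts a fixed multiple of the expected deficit from the gain from trade, and this penalty cancels the cost of earning the deficit back. The resulting algorithm keeps a nonnegative balance at all times and does not need to know the density bound.

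## 1 Introduction

A platform that brings sellers and buyers together would like every beneficial trade to happen without paying for it from its own funds. A truthful mechanism with voluntary participation cannot in general achieve both aims (Myerson and Satterthwaite, 1983). Online learning offers a more modest target. The platform meets new agents in each of $T$ rounds and tries to realize almost as much gain from trade as the best fixed budget-balanced mechanism (Cesa-Bianchi et al., 2024).

Lunghi et al. (2025) studied this problem with one seller and many buyers. The buyers enter a second-price auction with a reserve, and the seller receives a take-it-or-leave-it offer. The learner sees the bids that reach the reserve, but only one bit from the seller. They obtained regret $\tilde O(T^{2/3})$ against two baselines:

- the best *strongly budget-balanced* (SBB) mechanism, for arbitrary distributions, without losing money in any round (their Theorem 1);
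- the best pair of prices with nonnegative expected revenue, subject to *global budget balance* (GBB), when the seller is independent of the buyers or the valuations have bounded density (their Theorem 3).

The second result is the harder one, because the learner does not know which pairs are feasible. Its proof develops an algorithm for constrained bandits with feedback graphs, bounds that algorithm's regret and constraint violation separately, and saves enough money in advance to cover the violation. We know of no other proof.

In this paper we reprove both results at full strength. The only outside results we use are the inequalities of Hoeffding and Azuma.

### 1.1 Our Results and Techniques

With probability $1-O(\delta)$, we obtain regret $O(T^{2/3}\log(T/\delta))$ against the SBB baseline (Theorem 1). Against the GBB baseline we obtain $O((M+\log(T/\delta))\,T^{2/3}\log T)$, where $M$ is the density bound and $M=0$ under independence (Theorem 2).

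The main simplification concerns the GBB bound. For a fixed $\Lambda=O(\log T)$, we maximize the unconstrained score
$$\mathsf{GFT}-\Lambda\cdot\max\{0,-\mathsf{Rev}\},$$
where $\mathsf{GFT}$ and $\mathsf{Rev}$ are the expected gain from trade and the expected revenue. Whenever cash runs low, we pause and maximize revenue instead. Earning one unit of money costs at most $\Lambda$ units of regret, up to learning errors, and the score has already charged $\Lambda$ for each unit of deficit. The two terms cancel, so we never have to bound the deficit or decide which pairs are feasible.

The discretization also becomes shorter. We use $\lceil T^{1/3}\rceil$ observed highest bids directly as the grid of reserves, and one rounding argument controls gain and revenue together. Table 1 lists the changes. The original SBB proof is already elementary, and there the saving is only the simpler grid and the shared routine.

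| Step | Lunghi et al. (2025) | This paper |
|---|---|---|
| Grid of reserves | empirical quantiles and the DKW inequality | the samples themselves |
| Rounding a pair of prices | a first-order optimality argument for gain, a separate one for revenue | one inequality for both |
| Raising money | dyadic grid of markups | one random markup |
| Learning | optimistic bandit algorithms and a constrained elimination algorithm | one unconstrained elimination routine |
| Budget | savings target, feasibility slack, monotone costs, violation bound | a penalty that cancels |

*Table 1: Ingredients of the two proofs.*

Theorem 2 is slightly stronger than the original. The balance is nonnegative after every round with certainty, only the seller's marginal needs a bounded density, and the algorithm is told neither $M$ nor which assumption holds. We bypass the auxiliary theorem of Lunghi et al. (2025) on constrained bandits and do not reprove it.

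### 1.2 Further Related Works

**Ideas taken from the original proof.** From Lunghi et al. (2025) we keep the decomposition of the gain from trade, the two exploratory mechanisms, and the idea of adapting the grid to the bids. We also keep their use of the lowest surviving reserve to share feedback, and the identity behind their two families of revenue-raising mechanisms. Estimation with a uniformly random price goes back to Cesa-Bianchi et al. (2024). Global budget balance and the logarithmic comparison between gain and revenue are due to Bernasconi et al. (2024a).

**Online learning in bilateral trade.** The closest antecedent of our budget argument is Lunghi et al. (2026a). They switch to revenue maximization whenever the balance is below one, examine the last such round, and pay for these rounds with the surplus gain of a primal-dual algorithm. They relate this analysis to Bernasconi et al. (2024b). We use the same switching rule and last-round argument, and show that a fixed penalty can replace the dual learner in our setting.

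Their result, like that of Lunghi et al. (2026b), is an $\tilde O(T^{3/4})$ bound for one buyer and one-bit feedback, against distributions over prices. Chen et al. (2025) and Jin (2026) obtain $\tilde O(T^{2/3})$ bounds for one buyer against a single fixed price, where the baseline involves no unknown constraint.

**Elimination and penalties.** Successive elimination is due to Even-Dar et al. (2006). Cohen et al. (2016) and Lykouris et al. (2020) analyze it with feedback graphs. Penalizing the positive part of a constraint is classical in optimization (Zangwill, 1967). Lemma 2 below is the one-interval case of the $\varepsilon$-net argument (Haussler and Welzl, 1987), and our random markup is a continuous version of the familiar random power-of-two price.

## 2 Repeated Trade Between One Seller and Many Buyers

In each of $T\ge2$ rounds, the valuations $(\mathbf b,s)\in[0,1]^{n+1}$ of $n$ buyers and one seller are drawn independently of the past from an unknown distribution $\mathcal P$. Let $\overline b\ge\underline b$ be the two highest buyer valuations, with $\underline b=0$ if $n=1$.

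The learner posts a reserve $q\in[0,1]$ and sees all bids that are at least $q$. It therefore knows the clearing price
$$\pi_q:=\max\{q,\underline b\}.$$
It then makes an offer $p\in[0,1]$ to the seller and sees whether $s\le p$. The trade indicator is $I:=\mathbb I(s\le p,\ \overline b\ge q)$. In a trade, the winner pays $\pi_q\le\overline b$ and the seller receives $p$.

A *mechanism* is a pair $a=(p,q)$, possibly randomized, in which $p$ may depend on the bids only through $\pi_q$. Such mechanisms are truthful. We write
$$\mathsf{GFT}(a):=\mathbb E[(\overline b-s)I],\qquad \mathsf{Rev}(a):=\mathbb E[(\pi_q-p)I].$$
Both quantities lie in $[-1,1]$, as do their realizations.

### 2.1 Budget Balance

A mechanism is *weakly budget balanced* (WBB) if $p\le\pi_q$ always holds. Each of its trades satisfies $s\le p\le\pi_q\le\overline b$, so its gain and its revenue are both nonnegative. The SBB mechanisms are those of the form $(\pi_q,q)$.

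Let $C_t$ be the realized revenue of the first $t$ rounds, which we call the *balance*. An algorithm is GBB if $C_T\ge0$.

### 2.2 Learning Problems

**Performance measure.** The two baselines are
$$\mathsf{Opt}_S:=\sup_{q\in[0,1]}\mathsf{GFT}(\pi_q,q),\qquad
\mathsf{Opt}_G:=\sup\{\mathsf{GFT}(p,q):(p,q)\in[0,1]^2,\ \mathsf{Rev}(p,q)\ge0\}.$$
If $a_t$ is the mechanism chosen in round $t$, the regret against a baseline $\mathsf{Opt}$ is
$$R_T:=T\cdot\mathsf{Opt}-\sum_{t=1}^T\mathsf{GFT}(a_t).$$
We bound $R_T$ with high probability. Taking $\delta=1/T$ then bounds its expectation. By Azuma's inequality, the bounds extend to realized gains at an extra cost $O(\sqrt{T\log(1/\delta)})$.

**Environments.** The SBB result needs no assumption. The GBB result needs the following one.

**Assumption 1.** Either $s$ is independent of $\mathbf b$, in which case we set $M:=0$, or $s$ has a density bounded by $M$.

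The second case applies whenever $\mathcal P$ has a joint density bounded by $M$.

**Parameters and tools.** Fix $\delta\in(0,1)$ and put
$$K:=\lceil T^{1/3}\rceil,\qquad L:=\ln(2K/\delta),\qquad \Lambda:=2\ln K.$$
Then $K\ge2$, $T\le K^3$ and $L,\Lambda\ge1$. We write $x^-:=\max\{0,-x\}$. We use two concentration bounds.

- *Hoeffding (1963).* The average of $j$ i.i.d. variables in an interval of length $c$ differs from its mean by more than $x$ with probability at most $2e^{-2jx^2/c^2}$.
- *Azuma (1967).* A martingale that starts at $0$ and has increments in $[-c,c]$ exceeds $x$ at time $t$ with probability at most $e^{-x^2/(2tc^2)}$.

## 3 Decomposing the Gain from Trade

The learner never sees $s$, so it cannot observe the gain of a trade. We split the gain at the offer $p$. The buyer's part is visible, and the seller's part can be measured with a random offer.

Let $U$ be uniform on $[0,1]$ and independent of the valuations. For a mechanism $a=(p,q)$, define
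$$X(a):=\mathbb I(s\le U\le p,\ \overline b\ge q),\qquad Y(a):=(\overline b-p)I,\qquad Z(a):=(\pi_q-p)I.$$

**Lemma 1.** *We have $\mathbb E[X(a)]+\mathbb E[Y(a)]=\mathsf{GFT}(a)$ and $\mathbb E[Z(a)]=\mathsf{Rev}(a)$. Moreover:*

1. *Playing $a$ reveals $Y(a)$ and $Z(a)$. If $a=(p,q)$ is a pair of fixed prices, it also reveals $Y(p,q')$ and $Z(p,q')$ for all $q'\ge q$.*
2. *Playing $(U,0)$ reveals $X(p,q)$ for all fixed prices $(p,q)$.*
3. *Playing the WBB mechanism $(U,U)$ reveals $X(\pi_q,q)$ for all $q$.*

We call $(U,0)$ and $(U,U)$ *probes*.

## 4 From All Prices to Finitely Many

### 4.1 A Sampled Grid for GFT

Both algorithms begin by playing the WBB mechanism $(0,0)$ for $K$ rounds. The grid of reserves $\mathcal B^B$ consists of the $K$ observed highest bids and the point $1$. The grid of offers is $\mathcal B^S:=\{0,1/K,\dots,1\}$.

For a reserve $q$, let $q^+$ be the smallest point of $\mathcal B^B$ that is at least $q$. Rounding $q$ up to $q^+$ rarely excludes a winner.

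**Lemma 2.** *Fix $q\in[0,1]$. With probability at least $1-\delta$ over the grid, a fresh draw satisfies $\mathbb P(q\le\overline b<q^+)\le L/K$.*

We need this only for one nearly optimal reserve, so no uniform convergence is involved. It gives a good grid point for each baseline.

**Lemma 3.** *With probability at least $1-\delta$,*
$$\max_{q\in\mathcal B^B}\mathsf{GFT}(\pi_q,q)\ge\mathsf{Opt}_S-2L/K.$$

**Lemma 4.** *Suppose Assumption 1 holds, and let $\gamma:=(M+3L)/K$. With probability at least $1-\delta$, some $a^\circ\in\mathcal B^S\times\mathcal B^B$ satisfies*
$$\mathsf{GFT}(a^\circ)\ge\mathsf{Opt}_G-\gamma\qquad\text{and}\qquad\mathsf{Rev}(a^\circ)\ge-\gamma.$$

### 4.2 A Random Markup for Revenue

To raise money, we can either ask the buyer for more or offer the seller less. Draw a markup $D\in[1/K,1]$ with density $1/(x\ln K)$, independently of the valuations. Define the WBB mechanisms
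$$\mathsf{Up}_p:=\big(p,\ \min\{1,p+D\}\big),\qquad \mathsf{Down}_q:=\big(\max\{0,\pi_q-D\},\ q\big),$$
and let $\mathcal F:=\{\mathsf{Up}_p:p\in\mathcal B^S\}\cup\{\mathsf{Down}_q:q\in\mathcal B^B\}$.

**Lemma 5.** *Every $a\in\mathcal B^S\times\mathcal B^B$ satisfies*
$$\mathsf{GFT}(a)+\mathsf{Rev}(a)\le\Lambda\max_{a'\in\mathcal F}\mathsf{Rev}(a')+2/K.$$

## 5 Elimination Along Lines

All learning is done by one routine. It takes a finite set $\mathcal A$ of mechanisms, partitioned into *lines*, and maximizes a *score*
$$f(a):=\phi(\mathsf{GFT}(a),\mathsf{Rev}(a)),$$
where $\phi$ is $\lambda$-Lipschitz in the maximum norm. Table 2 gives the three instances we use. Each has at most $4K^2$ mechanisms and at most $3K$ lines.

| Instance | $\mathcal A$ | Lines | Probe | $\phi(g,r)$ | $\lambda$ |
|---|---|---|---|---|---|
| Balanced | $\{(\pi_q,q):q\in\mathcal B^B\}$ | singletons | $(U,U)$ | $g$ | $1$ |
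| Trade | $\mathcal B^S\times\mathcal B^B$ | $\{p\}\times\mathcal B^B$ | $(U,0)$ | $g-\Lambda r^-$ | $2\Lambda$ |
| Earn | $\mathcal F$ | singletons | none | $\Lambda r$ | $\Lambda$ |

*Table 2: The three instances. Earn ignores $g$, so it plays no probe and records only $Z$.*

> **Algorithm 1: Elimination Along Lines**
>
> Set $\mathcal S:=\mathcal A$ and $w:=5\lambda\sqrt L$. For $j=1,\dots,K^2$, perform the following *sweep*.
>
> 1. Play the probe once, and record $X_j(a)$ for all $a\in\mathcal S$.
> 2. For each line that meets $\mathcal S$, play its member of $\mathcal S$ with the lowest reserve once. Record $Y_j(a)$ and $Z_j(a)$ for all $a\in\mathcal S$ on that line.
> 3. For $a\in\mathcal S$, compute
> $$\hat f_j(a):=\phi\Big(\frac1j\sum_{i\le j}\big(X_i(a)+Y_i(a)\big),\ \frac1j\sum_{i\le j}Z_i(a)\Big).$$
> 4. Remove from $\mathcal S$ every $a$ with $\hat f_j(a)<\max_{a'\in\mathcal S}\hat f_j(a')-2w/\sqrt j$.
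>
> After the last sweep, play any member of $\mathcal S$ in all remaining rounds.

By Lemma 1, every recorded quantity is observable. Thus each survivor gets one new sample per sweep, at a cost of one round per line and one probe.

**Lemma 6.** *Fix the grids and one of the three instances, and let $f^*:=\max_{a\in\mathcal A}f(a)$. Run the instance on a set $\mathcal T$ of at most $T$ rounds, pausing it in the other rounds. Suppose that membership of each round in $\mathcal T$ is decided before its valuations are drawn. Then, with probability at least $1-\delta$,*
$$\sum_{t\in\mathcal T}\big(f^*-f(a_t)\big)\le\lambda\rho,\qquad\text{where }\rho:=150K^2\sqrt L.$$

## 6 No Regret Against SBB Mechanisms

The first result needs only the grid and one instance of the routine.

> **Algorithm 2: Learning Against the SBB Baseline**
>
> Build $\mathcal B^B$ in the first $K$ rounds. Give all later rounds to Balanced.

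**Theorem 1.** *For every distribution $\mathcal P$, Algorithm 2 plays only WBB mechanisms. With probability at least $1-2\delta$, its regret against $\mathsf{Opt}_S$ is*
$$R_T=O\big(T^{2/3}\log(T/\delta)\big).$$

## 7 No Regret Against GBB Mechanisms

For the second result we run two instances, and the balance decides which one acts.

> **Algorithm 3: Learning Against the GBB Baseline**
>
> Build $\mathcal B^B$ in the first $K$ rounds. Give each later round $t$ to Earn if $C_{t-1}<1$, and to Trade otherwise. Each instance resumes where it was paused and uses only its own observations.

Trade may well settle on a pair of prices that loses money. This does no harm. A nearly optimal score means that the pair beats the baseline by about $\Lambda$ times its deficit, and this surplus pays for the rounds in which Earn recovers the money.

**Theorem 2.** *Algorithm 3 always satisfies $C_t\ge0$ for all $t\le T$. Under Assumption 1, with probability at least $1-4\delta$, its regret against $\mathsf{Opt}_G$ is*
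$$R_T=O\big((M+\log(T/\delta))\,T^{2/3}\log T\big).$$

## 8 Open Problem: Removing the Distributional Assumption

Lunghi et al. (2025) ask whether sublinear regret against $\mathsf{Opt}_G$ is possible for arbitrary distributions. We do not answer this question. In our proof, Assumption 1 is used only for inequality (1) in Appendix B, which controls the trades created by rounding the seller's offer upward.

## A Proofs Omitted from Section 3

**Proof of Lemma 1.** Averaging $X(a)$ over $U$ gives $(p-s)I$, and adding $Y(a)$ gives $(\overline b-s)I$. The formula for $\mathsf{Rev}$ is its definition.

Posting the reserve $q$ shows, for every $q'\ge q$, whether $\overline b\ge q'$. If so, it also shows $\overline b$ and $\pi_{q'}$. Together with the seller's answer, this proves items 1 and 2.

For item 3, note that $X(\pi_q,q)=1$ forces $U\le\pi_q\le\overline b$. Hence $X(\pi_q,q)=0$ if no bid reaches $U$. Otherwise the learner sees $\overline b$ and whether $s\le U$. The remaining condition $U\le\pi_q$ says that $U\le q$ or $U\le\underline b$, and the reserve $U$ reveals whether $U\le\underline b$. ∎

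## B Proofs Omitted from Section 4

**Proof of Lemma 2.** Assume $\mathbb P(\overline b\ge q)>L/K$, since otherwise there is nothing to prove. By right-continuity, there is a smallest $z$ with $\mathbb P(q\le\overline b\le z)\ge L/K$. Its minimality gives $\mathbb P(q\le\overline b<z)\le L/K$.

All $K$ samples miss $[q,z]$ with probability at most $(1-L/K)^K\le e^{-L}\le\delta$. If some sample falls in $[q,z]$, then $q^+\le z$. ∎

**Proof of Lemma 3.** Fix $q$ with $\mathsf{GFT}(\pi_q,q)\ge\mathsf{Opt}_S-1/K$, and apply Lemma 2 to it. Since $\pi_{q^+}\ge\pi_q$, every trade of $(\pi_q,q)$ is also a trade of $(\pi_{q^+},q^+)$, unless $q\le\overline b<q^+$. All trades of SBB mechanisms have gain in $[0,1]$. Rounding therefore loses at most $L/K$. ∎

**Proof of Lemma 4.** Fix prices $(p,q)$ with $\mathsf{Rev}(p,q)\ge0$ and $\mathsf{GFT}(p,q)\ge\mathsf{Opt}_G-1/K$. If $\mathbb P(s\le p)=0$, we may take $p=0$, since both choices almost surely produce no trade.

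Let $p^+:=\lceil Kp\rceil/K$. Raising the offer to $p^+$ creates new trades, with indicator $J:=\mathbb I(p<s\le p^+,\ \overline b\ge q)$. We claim that
$$\mathbb E[(\pi_q-p)J]\ge-M/K.\tag{1}$$

- Under bounded density, this holds because $\pi_q-p\ge-1$ and $\mathbb E[J]\le M/K$.
- Under independence, put $\mu:=\mathbb E[(\pi_q-p)\mathbb I(\overline b\ge q)]$. The left side of (1) is $\mathbb P(p<s\le p^+)\,\mu$, which is zero if $p=0$. If $p>0$, then $\mathbb P(s\le p)>0$, and $0\le\mathsf{Rev}(p,q)=\mathbb P(s\le p)\,\mu$ gives $\mu\ge0$.

On a new trade, the gain and the revenue satisfy
$$\overline b-s\ \ge\ \pi_q-p^+\ \ge\ \pi_q-p-1/K.$$
An old trade keeps its gain and loses at most $1/K$ in revenue. By (1), passing from $(p,q)$ to $(p^+,q)$ lowers each of $\mathsf{GFT}$ and $\mathsf{Rev}$ by at most $(M+1)/K$.

Now raise the reserve to $q^+$. This cancels a trade only when $q\le\overline b<q^+$, at a loss of at most $1$ in gain and in revenue. The other trades keep their gain, and their revenue does not decrease. On the event of Lemma 2, both expectations drop by at most a further $L/K$. Since $M+2+L\le M+3L$, we can take $a^\circ=(p^+,q^+)$. ∎

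**Proof of Lemma 5.** The density of $D$ is chosen so that, for every $x\le1$,
$$\ln K\cdot\mathbb E[D\,\mathbb I(D\le x)]=\max\{0,x-1/K\}\ge x-1/K.$$
Let $a=(p,q)$ have trade indicator $I$, and consider valuations with $I=1$. If $D\le\overline b-p$, then $\mathsf{Up}_p$ trades and earns at least $D$. If $D\le\pi_q-s$, then $\mathsf{Down}_q$ trades and earns $D$. Neither mechanism ever loses money, so
$$\ln K\cdot\mathsf{Rev}(\mathsf{Up}_p)\ge\mathbb E[(\overline b-p)I]-\frac1K,\qquad
\ln K\cdot\mathsf{Rev}(\mathsf{Down}_q)\ge\mathbb E[(\pi_q-s)I]-\frac1K.$$
Add the two inequalities, and use $(\overline b-p)+(\pi_q-s)=(\overline b-s)+(\pi_q-p)$ and $\Lambda=2\ln K$. ∎

## C Proofs Omitted from Section 5

**Proof of Lemma 6.** We use the standard device of drawing the randomness in advance. Give the probe and each line an independent i.i.d. list of valuations and internal random draws. Sweep $j$ uses the $j$-th entries of these lists, and all other rounds use fresh draws. This does not change the law of the process, because the list used in a round is chosen before that round's valuations are seen. It also defines $\hat f_j(a)$ for all $a\in\mathcal A$ and $j\le K^2$, whether or not $a$ survives.

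By Lemma 1, the two arguments of $\phi$ in $\hat f_j(a)$ are averages of $j$ i.i.d. variables in $[-1,2]$, with means $\mathsf{GFT}(a)$ and $\mathsf{Rev}(a)$. For Earn only the second matters. By Hoeffding's inequality, each average deviates by more than $5\sqrt{L/j}$ with probability at most $2e^{-4L}$. There are at most $8K^4$ averages, and $16K^4e^{-4L}\le\delta$. So, with probability at least $1-\delta$,
$$|\hat f_j(a)-f(a)|\le w/\sqrt j\qquad\text{for all }a\text{ and }j.$$

On this event a maximizer of $f$ is never removed. Consequently, every survivor $a$ of sweep $j$ satisfies $f^*-f(a)\le4w/\sqrt j$. We sum $f^*-f(a_t)$ over three kinds of rounds.

- The probes and the first sweep take at most $K^2+3K$ rounds, each contributing at most $2\lambda$. Their total is at most $5\lambda K^2\le wK^2$.
- The other rounds of the sweeps contribute at most $3K\sum_{j<K^2}4w/\sqrt j\le24wK^2$.
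- The rounds after the last sweep contribute at most $T\cdot4w/K\le4wK^2$.

These bounds remain valid if the run stops early. Their sum is $29wK^2\le\lambda\rho$. ∎

## D Proofs Omitted from Section 6

**Proof of Theorem 1.** The mechanisms $(0,0)$, $(U,U)$ and $(\pi_q,q)$ are all WBB. The first $K$ rounds cost at most $K$. By Lemmas 3 and 6, with probability at least $1-2\delta$,
$$R_T\le K+2LT/K+\rho=O(LK^2).\qquad∎$$

## E Proofs Omitted from Section 7

**Proof of Theorem 2.** Only a round of Trade can lose money. Such a round starts with a balance of at least $1$ and loses at most $1$. Hence $C_t\ge0$ for all $t$.

Let $\mathcal T$ and $\mathcal E$ be the sets of rounds given to Trade and to Earn, and let
$$V:=\sum_{t\in\mathcal T}\mathsf{Rev}(a_t)^-$$
be the total expected deficit of Trade.

The process $\sum_{u\le t}\mathsf{Rev}(a_u)-C_t$ is a martingale with increments in $[-2,2]$. By Azuma's inequality and a union bound, with probability at least $1-Te^{-3L}\ge1-\delta$,
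$$\sum_{u\le t}\mathsf{Rev}(a_u)\le C_t+5\sqrt{TL}\qquad\text{for all }t\le T.\tag{2}$$
We work on the event that (2), Lemma 4, and Lemma 6 for both instances all hold. It has probability at least $1-4\delta$.

*Rounds of Trade.* By Lemma 4, the pair $a^\circ$ has score at least $\mathsf{Opt}_G-2\Lambda\gamma$. The score is $\mathsf{GFT}-\Lambda\,\mathsf{Rev}^-$, so Lemma 6 gives
$$\sum_{t\in\mathcal T}\big(\mathsf{Opt}_G-\mathsf{GFT}(a_t)\big)\le2\Lambda\gamma|\mathcal T|+2\Lambda\rho-\Lambda V.\tag{3}$$

*Money raised by Earn.* Suppose $\mathcal E$ is nonempty, and let $\tau$ be its last round. Then $C_{\tau-1}<1$, so $C_\tau<2$. The first $K$ rounds have nonnegative revenue, so (2) gives
$$\sum_{t\in\mathcal E}\mathsf{Rev}(a_t)-V\ \le\ \sum_{t\le\tau}\mathsf{Rev}(a_t)\ \le\ 2+5\sqrt{TL}\ \le\ \rho.$$
Thus $\sum_{t\in\mathcal E}\mathsf{Rev}(a_t)\le V+\rho$. This also holds if $\mathcal E$ is empty.

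*Rounds of Earn.* Lemma 5, applied to $a^\circ$, shows that the best score of Earn is at least $\mathsf{Opt}_G-2\gamma-2/K\ge\mathsf{Opt}_G-3\gamma$. Its mechanisms are WBB, so their gain is nonnegative. Lemma 6 and the previous bound give
$$\begin{aligned}
\sum_{t\in\mathcal E}\big(\mathsf{Opt}_G-\mathsf{GFT}(a_t)\big)
&\le|\mathcal E|\,\mathsf{Opt}_G
\le3\gamma|\mathcal E|+\Lambda\rho+\Lambda\sum_{t\in\mathcal E}\mathsf{Rev}(a_t)\\
&\le3\gamma|\mathcal E|+2\Lambda\rho+\Lambda V.
\end{aligned}\tag{4}$$

The term $\Lambda V$ cancels when we add (3) and (4). Including the first $K$ rounds, we obtain
$$R_T\le K+3\Lambda\gamma T+4\Lambda\rho=O\big((M+L)K^2\ln K\big).\qquad∎$$
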